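\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{assum}[theo]{Assumption}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\tens}{\boxtimes}
\newcommand{\ii}{\mathrm i}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bm}{\mathbf m}
\newcommand{\bh}{\mathbf h}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\re}{Re}
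\DeclareMathOperator{\im}{Im}

\title[Mirror equivalence without a tensor category for the coset]{Mirror equivalence for vertex operator algebras without a tensor category for the coset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U$ and $V$ be mutual commutants in a simple conformal vertex algebra $A\cong\bigoplus_{i\in I}U_i\otimes V_i$, where the $U_i$ are distinct simple objects of a semisimple rigid vertex tensor category. McRae's mirror equivalence theorem gives a braid-reversed equivalence between the categories generated by the $U_i$ and by the $V_i$, provided that the $V_i$ are semisimple and already lie in a suitable vertex tensor category. We construct this category and the equivalence, with no finiteness assumption on $V$, whenever $A$ is unitary and strongly finitely generated and $U$ is a unitary subalgebra. We do the same when the double braidings of the $U_i$ are scalars, and we weaken the hypotheses of McRae's theorem in general. As an application, we determine all intertwining operators out of pairs of multiplicity modules for the commutant of any strongly rational unitary subalgebra of a strongly finitely generated simple unitary vertex operator algebra.
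\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When two vertex operator algebras are each other's commutants inside a third, the decomposition of the third ties their representation theories together. Usually one of the two is well understood, while the other is known only as a commutant. The aim of this paper is to obtain tensor structure for the second algebra from the first without assuming that the second has any.

Specifically, consider a simple conformal vertex algebra $A\cong\bigoplus_{i\in I}U_i\otimes V_i$ extending $U\otimes V$. Generalizing \cite{Lin,CKM}, McRae \cite[Theorem 1.1]{McR} proved that if the $U_i$ lie in a semisimple ribbon category, then the $U_i$ and the $V_i$ generate braid-reversed equivalent tensor categories. He assumes that the $V_i$ are semisimple and lie in a vertex tensor category closed under submodules, quotients and contragredients, and he needs two more conditions when $I$ is infinite. Of these hypotheses, the existence of a tensor category of $V$-modules is the hardest to check. Our main theorem removes it in two cases:

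\begin{theo}\label{thm:main}
Let $U$ and $V$ be simple self-contragredient vertex operator algebras such that:
\begin{itemize}
\item $U\otimes V$ is a conformal subalgebra of a simple conformal vertex algebra $A$, and $A\cong\bigoplus_{i\in I}U_i\otimes V_i$ with $U_0=U$ and $V_0=V$. Here $I$ may be infinite, the $U_i$ are distinct simple objects of a semisimple rigid vertex tensor category $\cU$, and the $V_i$ are non-zero grading-restricted $V$-modules.
\item For $i\neq0$, $V$ is not a subquotient of $V_i$.
\end{itemize}
Let $\cU_A$ and $\cV_A$ be the categories of finite direct sums of the $U_i$ and of the $V_i$. Then:
\begin{enumerate}
\item $\cU_A$ is a rigid tensor subcategory of $\cU$, and the $V_i$ are simple and distinct.
\end{enumerate}
Assume in addition that one of the following holds:
\begin{enumerate}
\item[(a)] $A$ is a strongly finitely generated unitary vertex operator algebra, and $U$ is a unitary subalgebra.
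\item[(b)] The double braiding on $U_i\tens U_j$ is a scalar for all $i,j\in I$.
\item[(c)] The $V_i$ are objects of some vertex tensor category $\cV$.
\end{enumerate}
Then:
\begin{enumerate}
\item[(2)] $\cV_A$ is a semisimple rigid vertex tensor category. In cases \textup{(a)} and \textup{(b)}, its tensor products are universal among all lower-bounded generalized $V$-modules. In case \textup{(c)}, it is a tensor subcategory of $\cV$.
\item[(3)] There is a braid-reversed tensor equivalence $\tau:\cU_A\to\cV_A$ with $\tau(U_i)\cong V_i'$.
\end{enumerate}
\end{theo}

The subquotient condition is necessary for (1). It follows from McRae's hypotheses, and in case (a) it says only that $U$ is the commutant of $V$. Thus case (c) contains \cite[Theorem 1.1]{McR}, without the closure conditions on $\cV$ and without the extra conditions for infinite $I$. By Huang's theorem \cite{Hu3}, case (c) applies whenever the $V_i$ are $C_1$-cofinite.

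The main case is (a). Earlier results on tensor categories for cosets, as far as we know, either assume that $V$ is rational \cite{Lin,DRX} or obtain a tensor category for $V$ by a separate study of its modules, as in \cite{ALY,CDN}. For finite orbifolds, Riesen \cite{Ri} recently proved that strong finite generation and $C_2$-cofiniteness descend to the fixed points, but we know of no such theorem for cosets. Case (a) does not need one. It applies, for example, to the commutant of $L_{k+l}(\mathfrak g)$ in $L_k(\mathfrak g)\otimes L_l(\mathfrak g)$ for every simple Lie algebra $\mathfrak g$ and all $k,l\in\ZZ_+$ (Corollary \ref{cor:unitary}).

One would like (2) and (3) with none of (a), (b), (c). We have not proved this: our argument for (a) needs polynomial bounds on the modes of the $V$-module intertwining operators, and we get these from unitarity. We also do not prove that $V$ is $C_2$-cofinite when $A$ and $U$ are strongly rational.

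We now describe the proof. Dividing the vertex operator of $A$ by intertwining operators for $U$ gives intertwining operators $J$ among the $V_i$, which inherit associativity and braiding. This kind of division also appears in \cite{DJX,Lin}. Part (1) then follows from the rigidity argument of \cite[Lemma 4.4 and Theorem 4.5]{McR}, carried out on vectors instead of morphisms. The real problem is to show that the $V_i$ have no other intertwining operators. We reduce this to the convergence and analytic continuation of one four-point series.

In case (a) we derive differential equations for this series, following Huang \cite{Hu1}. In place of $C_1$-cofiniteness we use a new spanning property (Theorem \ref{thm:span}): for large $T$, the weight $T$ space of $V_i$ is spanned by vectors $u_{(m)}v$ with $\wt u\le(1+\varepsilon)T$ and $\wt v\le\varepsilon T$. To prove it, we insert many pairs of fields whose leading operator product coefficient is the vacuum. A vector orthogonal to the span would force each pair to exchange energy of order $\varepsilon T$, and a vector of weight $T$ cannot supply this to all of them. Auxiliary pairs of this kind are used in a different, algebraic way in \cite{Ri}.

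Section \ref{sec:prelim} contains preliminaries. In Section \ref{sec:setting} we construct $J$ and prove part (1). Section \ref{sec:mirror} completes the proof of Theorem \ref{thm:main}, and Section \ref{sec:app} gives applications. The spanning property is proved in Appendix \ref{app:span}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Vertex tensor categories}

A \emph{module} is a grading-restricted generalized module. For a \emph{lower-bounded} module we allow infinite-dimensional weight spaces. We write $P_h$ for the projection onto generalized weight $h$. Intertwining operators may be logarithmic, and we evaluate them at positive numbers using the real logarithm. The \emph{image} of an intertwining operator is the submodule spanned by its coefficients. Objects of a semisimple category have finite length.

A \emph{vertex tensor category} is a full additive category of modules with the braided tensor structure of \cite{HLZ}. We use the following properties.
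\begin{itemize}
\item[(T1)] Each pair of objects $M,N$ has an intertwining operator $\cY_{M,N}$ with image $M\tens N$, through which every intertwining operator from $M,N$ to an object of the category factors uniquely.
\item[(T2)] The associativity isomorphism $\cA$ takes the product $\cY(m_1,z_1)\cY(m_2,z_2)m_3$ of these operators to the iterate $\cY(\cY(m_1,z_1-z_2)m_2,z_2)m_3$ for $z_1>z_2>z_1-z_2>0$. The braiding satisfies $\cR_{M,N}\cY_{M,N}(m,x)n=e^{xL_{-1}}\cY_{N,M}(n,e^{\pi\ii}x)m$.
\item[(T3)] Products of $n$ intertwining operators converge absolutely for $|z_1|>\dots>|z_n|>0$ and continue analytically along all paths of distinct non-zero points. Continuation to another ordering of the moduli gives the reordered product, composed with an isomorphism built from $\cA$ and $\cR$ that depends only on the path.
\end{itemize}
For $n\le3$, (T3) belongs to the framework of \cite{HLZ}. For all $n$ it holds for $C_1$-cofinite modules \cite{Hu1,Mo}, and we include it in the definition. The cases $n>3$ are needed only in Appendix \ref{app:span}, hence only for case (a). We often omit unit and associativity isomorphisms from the notation.

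\subsection{Expansions of multivalued functions}

An \emph{expansion in $s$} is a locally uniformly convergent series $\sum_{\beta\in S}s^\beta f_\beta$, where $S$ is a finite union of sets $\alpha+\NN$.

\begin{lemma}\label{lem:expand}
Let $D_1$ be a punctured disc about $0$ and $D_2$ a domain in $\CC$. Let $f(s,t)$ be analytic on the product of their universal covers. Suppose $f$ has an expansion $\sum s^\beta f_\beta(t)$ for small $s$ and for $t$ in a non-empty open set.
\begin{enumerate}
\item The $f_\beta$ continue analytically, and the expansion holds everywhere.
\item Let $D_2$ also be a punctured disc about $0$. Suppose that $f$ has an expansion in $t$ for $s$ in an open set, or that all the $f_\beta$ have expansions with one common set of exponents. Then $f$ is the sum of an absolutely convergent double series in $s$ and $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the identity theorem, the monodromy in $s$ satisfies a polynomial equation with distinct roots $e^{2\pi\ii\alpha}$ everywhere. So $f$ is a finite sum of powers $s^\alpha$ times Laurent series in $s$. The Laurent coefficients are analytic in $t$, and those that vanish on an open set vanish identically. For (2), apply the same argument in both variables.
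\end{proof}

\subsection{Unitary vertex operator algebras}

We follow \cite{CKLW} for unitary vertex operator algebras and their unitary subalgebras. A simple one is of CFT type and self-contragredient. It is \emph{energy-bounded} if each $v$ has a constant $C$ with $\|P_\mu Y(v,1)P_\nu\|\le C(1+\mu+\nu)^C$ for all $\mu,\nu$. The next lemma is proved for strongly rational algebras in \cite{OAI}, using ideas from \cite{CTW,CT}. We follow the same method but avoid raising the energy cutoff, so that $C_2$-cofiniteness is not needed.

\begin{lemma}\label{lem:energy}
A strongly finitely generated simple unitary vertex operator algebra is energy-bounded.
\end{lemma}
\begin{proof}
Let $v_n$ be the mode of $v$ that lowers weight by $n$, and let $\|\cdot\|_T$ be the norm of the compression to weights at most $T$. Choose finitely many Hermitian quasi-primary strong generators $a$, so that $a_n^*=a_{-n}$. Let $\beta_T$ be the maximum of $1$ and all $\|a_n\|_T^{1/\wt a}$. We claim that
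\begin{equation}\label{eq:comp}
\|v_n\|_T\le C(1+T)^C\beta_T^{\wt v},
\end{equation}
with $C$ depending only on $v$. By induction on weight, take $v=a_{(-1-j)}w$ with $j\geq0$. For a polynomial $p$,
\[
v_n=\sum_{k\le-\wt a}p(k)a_kw_{n-k}+\sum_{k>-\wt a}p(k)w_{n-k}a_k .
\]
Reverse the order in the finitely many terms with $-\wt a<k<0$. The commutators are modes of vectors of weight less than $\wt v$. In the remaining terms, $|k|\le T$ and the intermediate weight is at most $T$. This proves \eqref{eq:comp}.

Let $a$ be a generator of weight $\Delta$, and let $1\le n\le T+1$. Then $[a_n,a_{-n}]$ is a combination of zero modes of vectors of weight at most $2\Delta-1$, with coefficients polynomial in $n$. The numbers $t_\mu=\|a_{-n}P_\mu\|$ satisfy $t_\mu^2\le t_{\mu-n}^2+\|[a_n,a_{-n}]P_\mu\|$. Hence $t_\mu\le C(1+T)^C\beta_T^{\Delta-1/2}$ for $\mu\le T$. A bound of the same form holds for $\|a_0\|_T$, because $\Delta a_0=[L_1,a_{-1}]$ and $\|L_1P_\mu\|\le C(1+\mu)$. Therefore $\beta_T^{1/2}\le C(1+T)^C$, and \eqref{eq:comp} finishes the proof.
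\end{proof}

\section{The setting}\label{sec:setting}

\begin{assum}\label{assum}
From now on, $U$, $V$, $A$ and $\cU$ satisfy the two bulleted conditions of Theorem \ref{thm:main}.
\end{assum}

Since $A$ is $\ZZ$-graded and $U_i$ is simple, $L_0$ is semisimple on $V_i$. Its eigenvalues are congruent modulo $\ZZ$ to the negatives of the weights of $U_i$.

\subsection{The multiplicity functor}

For $M$ in $\cU$, set
\[
\Phi(M)=\Hom_U(M,A)\cong\bigoplus_{k\in I}\Hom_U(M,U_k)\otimes V_k .
\]
The sum is finite, so $\Phi$ is a contravariant functor from $\cU$ to $\cV_A$, with $\Phi(U_i)=V_i$.

\begin{lemma}
There is a unique intertwining operator $J=J_{M,N}$ of type $\binom{\Phi(M\tens N)}{\Phi(M)\,\Phi(N)}$ with
\begin{equation}\label{eq:J}
Y_A(f(m),x)g(n)=\big(J(f,x)g\big)\big(\cY_{M,N}(m,x)n\big).
\end{equation}
\end{lemma}
\begin{proof}
Take homogeneous $f$, $g$ and $v'\in V_k'$. Pair the $U_k\otimes V_k$ component of the left side with $v'$, and multiply by $x^{\wt f+\wt g-\wt v'}$. By the $L_0$-commutator formula for $V$ (see \cite[Lemma B.1]{McR}), the result is a $U$-module intertwining operator of type $\binom{U_k}{M\,N}$. It therefore factors uniquely through $\cY_{M,N}$, and this defines $J$. Since $\cY_{M,N}$ is surjective, the Jacobi identity for $V$ and the derivative property pass from $Y_A$ to $J$.
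\end{proof}

By uniqueness, $J$ is natural in $M$ and $N$, and $J_{U,N}$ is the vertex operator of $\Phi(N)$. Skew-symmetry in $A$ gives $J_{M,U}(f,x)v=e^{xL_{-1}}Y(v,-x)f$, and more generally
\begin{equation}\label{eq:braid}
J_{M,N}(f,x)g=\Phi(\cR_{M,N})\,e^{xL_{-1}}J_{N,M}(g,e^{\pi\ii}x)f .
\end{equation}

\begin{lemma}\label{lem:transfer}
Products of the operators $J$ converge and continue analytically as in \textup{(T3)}. Continuation to another ordering gives $\Phi(\sigma)$ applied to the reordered product, where the isomorphism $\sigma$ of $\cU$ depends only on the path. Iterates of two operators converge, and for $z_1>z_2>z_1-z_2>0$,
\begin{equation}\label{eq:assoc}
J(f_1,z_1)J(f_2,z_2)f_3=\Phi(\cA)\,J(J(f_1,z_1-z_2)f_2,z_2)f_3 .
\end{equation}
\end{lemma}
\begin{proof}
Take homogeneous $f_p\in\Phi(M_p)$ and $v'\in V_k'$. Let $H$ be the finite-dimensional space $\Hom_U(M_1\tens(\cdots\tens(M_n\tens M_0)),U_k)$. Pairing $J(f_1,z_1)\cdots J(f_n,z_n)f_0$ with $v'$ gives an $H$-valued formal series $\mathsf F$. For homogeneous $\bm=(m_0,\dots,m_n,u')$ with $u'\in U_k'$, define $\mathsf G_\bm(z)\in H^*$ by
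\[
\gamma\mapsto\langle u',\gamma\,\cY(m_1,z_1)\cdots\cY(m_n,z_n)m_0\rangle .
\]
By \eqref{eq:J},
\begin{equation}\label{eq:GF}
\mathsf G_\bm\mathsf F=\mathsf R_\bm ,
\end{equation}
where $\mathsf R_\bm$ is a correlation function of $A$. It is rational, with poles only at $z_p=0$ and $z_p=z_q$.

At any point and on any branch, the $\mathsf G_\bm(z)$ span $H^*$. Indeed, if they all kill $\gamma$, then so do all their derivatives, by the $L_{-1}$-derivative property. So they kill $\gamma$ identically, and $\gamma=0$ by (T1).

Choose a basis of $H$ adapted to simple intermediate objects, set $z_1=1$, and use the variables $t_p=z_{p+1}/z_p$. After removing a monomial from each coordinate, $\mathsf F$ is a formal power series in $t$, while $\mathsf G_\bm$ and $\mathsf R_\bm$ are holomorphic on the unit polydisc. By Cramer's rule, $\mathsf F$ is a quotient of convergent series, so it converges near $0$. By the spanning property, it extends holomorphically to every point of the polydisc off the coordinate hyperplanes. Its Laurent expansion there shows that it converges on the whole polydisc.

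The equations \eqref{eq:GF} now continue $\mathsf F$ along every path and determine it uniquely. The same argument applies to iterates and to reordered products, with the same rational functions $\mathsf R_\bm$. So (T2) and (T3) for $\cU$ give the stated formulas.
\end{proof}

\subsection{Simplicity of the multiplicity modules}

Let $X=U_i$. Fix a dual $X^*$, with $\ev:X\tens X^*\to U$ and $\coev:U\to X^*\tens X$ such that $(\ev\tens1)(1\tens\coev)=1_X$. Put
\[
\eta=\Phi(\ev)\mathbf 1\in\Phi(X\tens X^*),\qquad J^0=\Phi(\coev)J_{X^*,X}.
\]
For $a\in\Phi(X)$, $b\in\Phi(X^*)$ and $t\in\Phi(X\tens N)$, naturality and \eqref{eq:assoc} give
\begin{align}
J_{X,N}(a,z_1)\Phi(\coev\tens1)J(b,z_2)t&=\Phi(1\tens\coev\tens1)J(J(a,z_1-z_2)b,z_2)t,\label{eq:snake1}\\
\Phi(1\tens\coev\tens1)J(\eta,z)t&=t.\label{eq:snake2}
\end{align}
Equation \eqref{eq:snake1} also holds with $a$ in any $\Phi(M)$.

\begin{propo}\label{prop:simple}
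The $V_i$ are simple and distinct, and $J_{M,N}$ is surjective for $M$ in $\cU_A$ and $N$ in $\cU$. The category $\cU_A$ is closed under duals and tensor products. If $U_i^*\cong U_{i'}$, then $V_{i'}\cong V_i'$.
\end{propo}
\begin{proof}
We have $\Phi(X\tens X^*)=V\eta\oplus R$, where $R$ is a finite sum of modules $V_k$ with $k\ne0$. For any such sum $R'$, the subquotient condition and the simplicity of $V$ imply:
\begin{itemize}
\item[$(\dagger)$] A submodule of $V\eta\oplus R'$ with non-zero projection to $V\eta$ contains $\eta$.
\end{itemize}

Let $W\subseteq V_i$ be a non-zero submodule. Since $A$ is simple, the coefficients of $Y_A(A,x)w$ span $A$ for each non-zero $w\in U_i\otimes W$ \cite[Proposition 4.5.6]{LL}. By skew-symmetry, $Y_A(w,x)A$ has a non-zero component in $U\otimes V$. Only a summand with $U_{i'}\cong X^*$ can contribute to it, so $X^*$ lies in $\cU_A$. By $(\dagger)$, $\eta$ is a linear combination of coefficients of $J(W,x)\Phi(X^*)$.

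Suppose a homogeneous functional on $\Phi(X\tens N)$ kills the coefficients of $J_{X,N}(W,x)\Phi(N)$. Then it kills the left side of \eqref{eq:snake1} for $a\in W$, hence every coefficient of the right side. By \eqref{eq:snake2} it is zero. So these coefficients span $\Phi(X\tens N)$. Taking $N=U$ gives $W=V_i$, so $V_i$ is simple. General $N$ gives the surjectivity of $J$.

Let $\phi:V_i\to V_j$ be a homomorphism with $j\ne i$. Then $\Phi(U_j\tens X^*)$ has no summand $V_0$. By $(\dagger)$, the image of the intertwining operator $(J(a,x)b,\,J(\phi a,x)b)$ contains $(\eta,0)$. Now $\phi J_{X,U}(a,z)=J_{U_j,U}(\phi a,z)$. So \eqref{eq:snake1} with $N=U$ gives
\[
\phi\,\Phi(1\tens\coev)J(J(a,x)b,z)c=\Phi(1\tens\coev)J(J(\phi a,x)b,z)c .
\]
Extracting $(\eta,0)$ and using \eqref{eq:snake2}, we get $\phi c=0$ for all $c$.

If $N$ is a simple summand of $X\tens U_j$, then $U_j$ is a summand of $X^*\tens N$. So $\Phi(X^*\tens N)\neq0$. Since $J_{X^*,N}$ is surjective, $\Phi(N)\ne0$, and $N$ lies in $\cU_A$. Finally, a non-zero intertwining operator of type $\binom{V}{V_i\,V_{i'}}$ and an isomorphism $V\cong V'$ give a non-zero map between the simple modules $V_{i'}$ and $V_i'$.
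\end{proof}

This proves Theorem \ref{thm:main}(1).

\section{The mirror equivalence theorem}\label{sec:mirror}

\subsection{A criterion for universality}

Fix $X=U_i$, $Z=U_j$, a lower-bounded $V$-module $W$, and an intertwining operator $\cY$ of type $\binom{W}{V_i\,V_j}$. Let $w'\in W'$ be homogeneous. Choose $\ell_0\geq0$ such that $\wt w'-n$ is not a weight of $W$ for any integer $n>\ell_0$.

For homogeneous $a,c\in V_i$, $b\in V_{i'}$ and $d\in V_j$, write $J^0(b,x)c=\sum_nu_nx^{n-\wt b-\wt c}$ with $u_n\in V$ of weight $n$. By the Jacobi identity, $\langle w',\cY(a,1)Y(u_n,z)d\rangle$ is the expansion of a rational function $R_n(z)$. Its only finite poles are at $0$ and $1$. They have order at most $n+C$, with $C$ independent of $n$, and $\deg R_n\le\ell_0-n$. Define the formal series
\[
F=F(a,b,c,d)=\sum_nR_n(z)\,x^{n-\wt b-\wt c}.
\]
We regard $a,b,c,d$ as placed at $1$, $y=z+x$, $z$ and $0$. Expanding the $R_n$ at $z=0$ and at $z=1$ gives the formal identities
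\begin{align}
F&=\sum_\mu\big\langle w',\cY(a,1)P_\mu\Phi(\coev\tens1)J(b,y)J(c,z)d\big\rangle,\label{eq:at0}\\
F&=\sum_\mu\big\langle w',\cY\big(P_\mu e^{-(1-z)L_{-1}}J(a,1-z)J^0(b,x)c,1\big)d\big\rangle.\label{eq:at1}
\end{align}
Each summand is an analytic function by Lemma \ref{lem:transfer}, and is to be expanded in powers of $x$. The summands are homogeneous in $(y,z)$ and in $(1-y,1-z)$, respectively.

Let $\Omega$ be the set of $(y,z)$ with $y,z\notin\{0,1\}$ and $y\ne z$. Call $\cY$ \emph{tame} if every series $F$ converges locally uniformly for small $x$ and for $z$ in some non-empty open set, and its sum continues analytically along every path in $\Omega$.

\begin{propo}\label{prop:tame}
If $\cY$ is tame, then $\cY=f\circ J_{X,Z}$ for a unique homomorphism $f:\Phi(X\tens Z)\to W$.
\end{propo}
\begin{proof}
By Lemma \ref{lem:expand}(1), $F$ converges for small $x$, locally uniformly in $z\ne0,1$. This fixes a branch of $F$ on the triangle $0<z<y<1$.

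The maximum principle for $z^{n+C}R_n(z)$ on $|z|\le\frac12$ shows that $F$ converges as a double series in $z$ and $x/z$ near the origin. So \eqref{eq:at0} is an equality of functions for small $y$ and for $z/y$ near $1$. Apply Lemma \ref{lem:expand} in the variables $y$ and $z/y$, on the product of punctured unit discs. For $0<|z|<|y|<1$ we obtain
\begin{equation}\label{eq:exp0}
F=\sum_\nu z^{\nu-\wt c-\wt d}F_\nu(y),
\end{equation}
where
\[
F_\nu(y)=\sum_\mu\big\langle w',\cY(a,1)P_\mu\Phi(\coev\tens1)J(b,y)P_\nu J(c,1)d\big\rangle .
\]
Note that $F_\nu$ depends on $c$ and $d$ only through the vector $P_\nu J(c,1)d$, and does so linearly.

Argue in the same way with \eqref{eq:at1}, in the variables $1-z$ and $(1-y)/(1-z)$. Put $\tilde J(a,x)=e^{-xL_{-1}}J(a,x)$. Using \eqref{eq:snake1}, we get for $0<|1-y|<|1-z|<1$
\begin{equation}\label{eq:exp1}
F=\sum_\lambda(1-y)^{\lambda-\wt a-\wt b}\tilde F_\lambda(z),
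\end{equation}
where
\[
\tilde F_\lambda(z)=\sum_\mu\big\langle w',\cY\big(P_\mu e^{-(1-z)L_{-1}}\Phi(1\tens\coev)J(P_\lambda\tilde J(a,1)b,1-z)c,1\big)d\big\rangle .
\]
By skew-symmetry, the coefficients of $\tilde J$ span the image of $J$. So $\eta=\sum_rP_0\tilde J(a_r,1)b_r$ for finitely many homogeneous $a_r,b_r$. By \eqref{eq:snake2},
\[
\sum_r\tilde F_0(a_r,b_r,c,d;z)=\langle w',\cY(c,z)d\rangle .
\]

By \eqref{eq:exp0}, \eqref{eq:exp1} and Lemma \ref{lem:expand}(2), $F$ is a convergent double series in $z$ and $1-y$ for $0<|z|,|1-y|<\frac12$. We may therefore extract coefficients in either order. Put $h=\wt w'$. The coefficient of $z^{h-\wt c-\wt d}$ in $\langle w',\cY(c,z)d\rangle$ is $\langle w',\cY(c,1)d\rangle$. Hence this number is the sum over $r$ of the coefficients of $(1-y)^{-\wt a_r-\wt b_r}$ in $F_h(a_r,b_r,c,d;y)$.

It follows that every linear relation among the vectors $P_hJ(c,1)d$ also holds among the $P_h\cY(c,1)d$. As $J$ is surjective, $f(P_hJ(c,1)d)=P_h\cY(c,1)d$ defines a linear map. It is a homomorphism by the Jacobi identity. Since an intertwining operator is determined by its value at $1$, we have $f\circ J=\cY$.
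\end{proof}

\subsection{Tameness}

We verify the criterion in the three cases of Theorem \ref{thm:main}, beginning with the easiest.

\begin{lemma}\label{lem:c}
In case \textup{(c)}, $\cY$ is tame if $W$ is an object of $\cV$.
\end{lemma}
\begin{proof}
The right side of \eqref{eq:at0} is a product of three intertwining operators in $\cV$. It converges and continues analytically by (T3). Its summands have expansions in $x/y$ with a common set of exponents. By Lemma \ref{lem:expand}(2) in the variables $y$ and $x/y$, it is the sum of the series $F$ when both are small.
\end{proof}

\begin{lemma}\label{lem:b}
In case \textup{(b)}, every $\cY$ is tame.
\end{lemma}
\begin{proof}
We may assume $F\ne0$. By the balancing equation, the weights of each $\Phi(U_k\tens U_l)$ are congruent modulo $\ZZ$. So there are $\alpha,\beta,\gamma$, independent of $\mu$, such that the expansions of the $\mu$th summand of \eqref{eq:at0} at $x=0$, $y=0$ and $z=0$ have exponents in $\alpha+\NN$, $\beta+\NN$ and $\gamma+\NN$. Being homogeneous, this summand is $x^\alpha y^\beta z^\gamma$ times a polynomial. Moreover $\beta+\gamma\in\ZZ$, since the $R_n$ are rational. Likewise, for small enough $\alpha$, the summands of \eqref{eq:at1} are $x^\alpha(1-y)^{\beta'}(1-z)^{\gamma'}$ times polynomials, with $\beta'+\gamma'\in\ZZ$.

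Expand $x^{-\alpha}y^{-\beta}z^{-\gamma}(1-y)^{-\beta'}(1-z)^{-\gamma'}F$ in powers of $x$. The coefficient of $x^n$ is a rational function of $z$ with no finite poles, and it has degree at most $C-n$. So this series is a polynomial, and $\cY$ is tame.
\end{proof}

For case (a) we need the following theorem, whose proof is in Appendix \ref{app:span}.

\begin{theo}\label{thm:span}
In case \textup{(a)}, let $i\in I$ and $\varepsilon>0$. For all large $T$, the weight $T$ space of $V_i$ is spanned by vectors $u_{(m)}v$ with homogeneous $u\in V$ and $v\in V_i$ such that $\wt u\le(1+\varepsilon)T$ and $\wt v\le\varepsilon T$.
\end{theo}

\begin{lemma}\label{lem:a}
In case \textup{(a)}, every $\cY$ is tame.
\end{lemma}
\begin{proof}
Write $(v_1,\dots,v_4)=(a,b,c,d)$ and $(z_1,\dots,z_4)=(1,y,z,0)$, and let $\ell=\sum_p\wt v_p$. The ring
\[
\cO=\CC[y^{\pm1},z^{\pm1},(1-y)^{-1},(1-z)^{-1}]
\]
acts on our series by expansion in $x$. Let $\mathcal L$ be the $\cO$-module spanned by all the series $x^\ell F(v_1,\dots,v_4)$, for the fixed $w'$. We claim that $\mathcal L$ is finitely generated.

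The Jacobi identities for $\cY$, $Y$ and $J^0$ give the Ward identity
\begin{equation}\label{eq:ward}
\sum_{l=1}^4F\big(\dots,\mathrm{Res}_{\xi=z_l}\,\varphi(\xi)Y(u,\xi-z_l)v_l,\dots\big)=0 .
\end{equation}
Here $u\in V$ is homogeneous, and $\varphi$ is rational with finite poles only at the $z_l$ and with $\deg\varphi<\wt u-1-\ell_0$. The degree condition removes the residue at infinity.

Suppose some $v_p$ has large weight $T$. By Theorem \ref{thm:span} with $\varepsilon=\frac1{20}$, we may assume $v_p=u_{(m)}v$, where $\wt v\le T/20$ and $m=\wt u+\wt v-T-1\le T/10$. Put $s_1=s_4=\lfloor T/3\rfloor$ and $s_2=s_3=\lfloor T/5\rfloor$, and let
\[
\varphi(\xi)=(\xi-z_p)^m\prod_{l\ne p}\Big(\frac{\xi-z_l}{z_p-z_l}\Big)^{s_l}.
\]
Then $\deg\varphi\le m+13T/15\le\wt u-1-T/12$. So \eqref{eq:ward} applies, with $v$ in place $p$. It expresses $F(v_1,\dots,v_4)$ through terms of two kinds, with coefficients in $\cO[x^{-1}]$.
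\begin{itemize}
\item The vector $u_{(m+k)}v$ stands in place $p$, with $k\ge1$. The total weight drops by $k$, and the coefficient has a pole of order at most $k$ in $x$.
\item The vector $v$ stands in place $p$, and $u_{(s_l+k)}v_l$ in place $l$, with $k\ge0$. The total weight drops by $s_l+k-m>0$. If $p\in\{1,4\}$, the coefficient has no pole in $x$. If $\{p,l\}=\{2,3\}$, the pole has order at most $s_l+k-m$. Otherwise its order is at most $T/5$, and $T/5\le s_l-m$.
\end{itemize}
In every case the order of the pole is at most the drop in weight. So $x^\ell F$ is an $\cO$-linear combination of generators of smaller total weight. Since the modules are grading restricted, the claim follows by induction.

With $y$ and $z$ as independent variables, $\partial_y$ and $\partial_z$ act on $F$ by applying $L_{-1}$ to $b$ and to $c$. Hence $x\partial_y$ and $x\partial_z$ preserve $\mathcal L$. A column $\mathbf F$ of generators therefore satisfies
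\[
x\partial_y\mathbf F=B_1\mathbf F,\qquad x\partial_z\mathbf F=B_2\mathbf F,
\]
where $B_1$ and $B_2$ have entries in $\cO$. For fixed $z$, the first system has a regular singular point at $x=0$. So its formal solution $\mathbf F$ converges for small $x$, locally uniformly in $z$. Both systems have holomorphic coefficients on $\Omega$. Solving them in one variable at a time continues $\mathbf F$ along every path.
\end{proof}

\subsection{Braid-reversed tensor equivalence}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is Proposition \ref{prop:simple}. It also shows that $\Phi$ is an equivalence from $\cU_A^{\mathrm{op}}$ to $\cV_A$.

By Proposition \ref{prop:tame} and Lemmas \ref{lem:c}, \ref{lem:b} and \ref{lem:a}, the pair $(\Phi(M\tens N),J_{M,N})$ is a tensor product of $\Phi(M)$ and $\Phi(N)$ for $M,N$ in $\cU_A$, with the universal property stated in (2). In particular, all intertwining operators in $\cV_A$ come from $J$. So Lemma \ref{lem:transfer} gives their convergence and associativity.

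By \eqref{eq:assoc} and \eqref{eq:braid}, the associativity and braiding isomorphisms prescribed by (T2) are $\Phi(\cA^{-1})$ and $\Phi(\cR_{M,N}^{-1})$. The unit isomorphisms are images of those of $\cU$ as well. The coherence axioms and rigidity therefore pass from $\cU_A$ to $\cV_A$, which proves (2).

Duality is a braided tensor equivalence from $\cU_A$ to $\cU_A^{\mathrm{op}}$, when the latter is braided by the morphisms $\cR_{N,M}$. The reverse of that braiding is given by the $\cR_{M,N}^{-1}$. So $\tau(M)=\Phi(M^*)$ is a braid-reversed tensor equivalence, and $\tau(U_i)=V_{i'}\cong V_i'$.
\end{proof}

Strong finite generation enters only through Lemma \ref{lem:energy}. Thus case (a) holds for every energy-bounded simple unitary $A$.

\section{Application to unitary cosets and simple currents}\label{sec:app}

\begin{corol}\label{cor:unitary}
Let $A$ be a strongly finitely generated simple unitary vertex operator algebra. Let $V$ be the commutant of a strongly rational unitary subalgebra, and let $U$ be the commutant of $V$. Write $A\cong\bigoplus_iU_i\otimes V_i$ with the $U_i$ simple and distinct. Then the $V_i$ are the distinct simple objects of a vertex tensor category, which is a braided fusion category braid-reversed equivalent to $\cU_A$. For every lower-bounded $V$-module $W$, the space of intertwining operators of type $\binom{W}{V_i\,V_j}$ is isomorphic to
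\[
\bigoplus_k\Hom_U(U_k,U_i\tens U_j)\otimes\Hom_V(V_k,W).
\]
\end{corol}
\begin{proof}
Commutants of unitary subalgebras are unitary subalgebras, so $U$ and $V$ are simple and self-contragredient \cite{CKLW}. A simple $\NN$-graded conformal extension of a strongly rational algebra is strongly rational \cite[Theorem 1.1]{CMSY}. Hence $U$ is strongly rational, and its modules form a modular tensor category \cite{Hu2}. The $V_i$ are unitary, hence semisimple. Since $U$ is the commutant of $V$, no $V_i$ with $i\neq0$ contains $V$. Now apply case (a) of Theorem \ref{thm:main}.
\end{proof}

Affine algebras at positive integer levels, even positive-definite lattice algebras, the moonshine module and their tensor products are all unitary and strongly finitely generated. So the corollary covers, in particular, every coset of positive integer level affine algebras arising from an inclusion of compact semisimple Lie algebras.

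\begin{corol}
Assume the first bulleted condition of Theorem \ref{thm:main}. Suppose that the $U_i$ are invertible, and that $\Hom_V(V,V_i)=0$ for $i\ne0$. Then all conclusions of Theorem \ref{thm:main} hold. In particular, if $U_i\tens U_j\cong U_k$, then $V_k$ is the tensor product of $V_i$ and $V_j$ among all lower-bounded $V$-modules.
\end{corol}
\begin{proof}
Here $\Phi(X\tens X^*)=V\eta$, so the proof that the $V_i$ are simple does not use the subquotient condition. That condition then follows from simplicity, and case (b) applies.
\end{proof}

For Heisenberg cosets, these fusion rules were obtained in \cite{CKLR} assuming a vertex tensor category for the coset.

\appendix
\section{Proof of Theorem \ref{thm:span}}\label{app:span}

We may take $0<\varepsilon<\frac12$. By unitarity, $A$ is an orthogonal sum of tensor products of unitary modules $U_k$ and $V_k$. For $k\ne0$, the weights of $V_k$ are positive, since a vector of weight $0$ would generate a copy of $V$. So the weight $0$ space of $\Phi(X\tens X^*)$ is $\CC\eta$, where $X=U_i$. Choose homogeneous $a\in V_i$ and $b\in V_{i'}$ with $P_0J(a,1)b=\eta$, and put $\Delta=\wt a+\wt b$.

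Let $P_{\le T}$ be the projection onto weights at most $T$. We will show that for large $T$, the vectors
\begin{equation}\label{eq:vectors}
P_{\le T}J_{X,U}(L_{-1}^ja,1)u,\qquad j\le\varepsilon T,\quad\wt u\le(1+\varepsilon)T,
\end{equation}
span $P_{\le T}V_i$. Applying the invertible operator $P_{\le T}e^{-L_{-1}}$ then shows that the vectors $P_{\le T}Y(u,-1)L_{-1}^ja$ span as well. Since $\varepsilon$ is arbitrary, this proves the theorem.

So suppose that for arbitrarily large $T$ there is a unit vector $f\in P_{\le T}V_i$ orthogonal to \eqref{eq:vectors}. Inner products are linear in the second variable. The letter $C$ denotes varying constants that do not depend on $T$ or $f$.

\subsection{Bounds for products}

Let $\mathcal J$ be a component of $J$ among three simple modules. By \eqref{eq:GF} with $n=1$, for fixed $c$ the operator $\mathcal J(c,1)$ is a finite combination of compressions of operators $Y_A(c(m),1)$ by fixed vectors of the $U$-modules. Lemma \ref{lem:energy} therefore gives
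\begin{equation}\label{eq:eb}
\|P_\mu\mathcal J(c,1)P_\nu\|\le C(1+\mu+\nu)^C .
\end{equation}
Consider a product of operators $e^{\xi_pL_0}\mathcal J_p(c_p,1)e^{-\xi_pL_0}$ with $\re\xi_1>\dots>\re\xi_n$. Let $\kappa$ be the minimum of $1$ and the gaps between the real parts. Summing \eqref{eq:eb} over intermediate weights, we see that matrix elements between unit vectors of weight at most $\mu$ are bounded by
\begin{equation}\label{eq:prod}
C(1+\mu)^C\kappa^{-C}\exp\big(2\mu\max_p|\re\xi_p|\big).
\end{equation}
By Lemma \ref{lem:transfer}, this bound also holds for analytic continuations, at points with distinct real parts, as long as only finitely many braids occur.

We will remove the factor $\kappa^{-C}$ by the sub-mean value inequality for the logarithm of a holomorphic function. This is possible because, for $0<\rho\le1$ and any real $t$, the mean of $\log^+(1/|t+\re x|)$ over $|x|=\rho$ is at most $\log(1/\rho)+C$.

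Put
\[
\ba(\xi)=e^{\xi L_0}J_{X,U}(a,1)e^{-\xi L_0},\qquad\bb(\xi)=e^{\xi L_0}J^0(b,1)e^{-\xi L_0}.
\]
For a unit vector $u\in V$ of weight at most $(1+\varepsilon)T$, the entire function $\langle f,\ba(\xi)u\rangle$ is bounded by $T^Ce^{2T|\xi|}$. By the choice of $f$, it vanishes to order at least $\varepsilon T$ at $\xi=0$. The Schwarz lemma on $|\xi|\le\varepsilon$ gives
\begin{equation}\label{eq:schwarz}
|\langle f,\ba(\xi)u\rangle|\le T^Ce^{-\varepsilon T}\qquad\text{for }|\xi|\le\delta:=\varepsilon e^{-3}.
\end{equation}

\subsection{Inserting pairs of fields}

For $\re x>0$, define the operator $B(\omega,x)=x^\Delta\ba(\omega+x)\bb(\omega)$ from $V_i$ to its completion. Let $E\subset[0,1)$ represent the weights of $\Phi(X\tens X^*)$ modulo $\ZZ$, and let $r=|E|$. By \eqref{eq:snake1} and \eqref{eq:snake2},
\[
B(\omega,x)=\sum_{h\in E}x^hB_h(\omega,x),\qquad B_0(\omega,0)=\mathrm{Id},
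\]
where the matrix elements of $B_h$ are holomorphic for $|x|<1$.

Let $K$ be an integer, to be chosen later independently of $T$. Put $\theta=\delta/(20K)$, $L=e^r+7$ and
\[
\omega_k=\frac{(K-k)L}{T}+\ii\,\frac{k\delta}{2K}\qquad(1\le k\le K).
\]
The series
\[
\Psi(x_1,\dots,x_K)=\langle f,B(\omega_1,x_1)\cdots B(\omega_K,x_K)f\rangle
\]
converges for $0<\re x_k<L/T$. Let $D$ be the rectangle $0\le\re x\le e^r/T$, $|\im x|\le\theta$.

\begin{lemma}\label{lem:Psi}
We have $\Psi=\sum_{\bh\in E^K}x^\bh\Psi_\bh$, where $\Psi_\bh$ is holomorphic on the polydisc $|x_k|<3\theta$. Keeping only the terms with $h_k=0$ and setting $x_k=0$ deletes the $k$th factor from $\Psi$. If $1/T\le\rho\le\theta/4$ and each $x_k$ is within $\rho$ of $D$, then $|\Psi_\bh(x)|\le T^Ce^{4T\rho}$.
\end{lemma}
\begin{proof}
Each $x^hB_h$ is a fixed linear combination of $r$ branches of $B$. Apply \eqref{eq:prod} and the sub-mean value inequality on circles of radius $1/T$. For $|x|\le1/(2T)$ this gives
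\[
\|P_\mu B_h(0,x)P_\nu\|\le T^C(1+\mu+\nu)^Ce^{3(\mu+\nu)/T}.
\]
Since $L>6$, the series $\Psi_\bh=\langle f,B_{h_1}(\omega_1,x_1)\cdots B_{h_K}(\omega_K,x_K)f\rangle$ converges normally for $|x_k|<1/(2T)$. This proves the first two statements near the origin.

On the punctured polydisc of radius $3\theta$, the $2K$ insertion points are distinct, and different pairs stay in disjoint horizontal strips. So $\Psi$ continues to its universal cover by Lemma \ref{lem:transfer}. Each $x^\bh\Psi_\bh$ is a fixed combination of finitely many branches of $\Psi$, involving a finite set of braids independent of $T$. Thus $\Psi_\bh$ is single-valued on the punctured polydisc. It is holomorphic near $0$, so by its Laurent expansion it is holomorphic on the whole polydisc.

Finally, apply the sub-mean value inequality on the torus of radius $\rho$ about $x$, using \eqref{eq:prod} with $\mu=T$. On this torus, all insertion points $\xi$ satisfy $|\re\xi|\le2\rho+C/T$. This gives the bound.
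\end{proof}

\subsection{An extrapolation functional}

We approximate evaluation at $x=0$ by a functional that involves only frequencies up to $\varepsilon T/2$. Put
\[
m=2\lceil\log^2T\rceil,\qquad\lambda=\frac{\varepsilon T}{2m},\qquad g(y)=\Big(\frac{\sin\lambda y}{\lambda y}\Big)^m,\qquad q=e^{1/m},\qquad\theta'=\theta e^{-r}.
\]
As in Richardson extrapolation, define numbers $c_l$ by
\[
\sum_lc_lt^l=\prod_\beta\frac{t-q^\beta}{1-q^\beta},
\]
where $\beta$ runs over the non-zero numbers $h+j$ with $h\in E$ and $0\le j<m$. Only indices with $1\le q^l\le e^r$ occur. Moreover,
\[
\sum_l|c_l|\le\prod_\beta\coth\frac{\beta}{2m}\le\prod_\beta\Big(1+\frac{2m}\beta\Big)\le C_0^m,
\]
where $C_0$ depends only on $E$. Here we used $\prod_{j=1}^m(1+2m/j)=\binom{3m}m\le8^m$. Define
\[
\mathsf S(\phi)=\frac1{g_0}\int_{-\theta'}^{\theta'}g(y)\sum_lc_l\,\phi\big(q^l(T^{-1}+\ii y)\big)\,dy,\qquad g_0=\int_{-\theta'}^{\theta'}g(y)\,dy .
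\]
For large $T$ we have $g_0\ge1/T$. The functional $\mathsf S$ is a measure of total variation at most $C_0^m$, supported in the part of $D$ with $\re x\geq1/T$. It satisfies $\mathsf S(1)=1$ and $\mathsf S(x^\beta)=0$ for all the above $\beta$.

For $h\in E$ and holomorphic $\phi$, let $\mathsf E(x^h\phi)=\delta_{h,0}\phi(0)$, and put $\mathsf N=\mathsf E-\mathsf S$. Then $\mathsf N$ kills $x^{h+j}$ for all $j<m$. By Taylor's formula and the inequality $g(y)(1+\lambda|y|)^m\le2^m$,
\begin{equation}\label{eq:N}
|\mathsf N(x^h\phi)|\le T\Big(\frac{C_1}\lambda\Big)^m\sup_D\frac{|\phi^{(m)}|}{m!},\qquad C_1=2e^rC_0 .
\end{equation}

Apply \eqref{eq:N} in each of the $K$ variables. Then use Cauchy's estimate with radius $\rho=Km/T$, together with Lemma \ref{lem:Psi}. Since $\lambda\rho=\varepsilon K/2$, we get
\[
|\mathsf N^{\otimes K}\Psi|\le T^C\Big(\frac{C_1}{\lambda\rho}\Big)^{Km}e^{4T\rho}=T^C\Big(\frac{2e^4C_1}{\varepsilon K}\Big)^{Km}.
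\]
The constant $C_1$ does not depend on $K$. We now fix $K\ge4e^4C_1/\varepsilon$. Since $m\ge\log^2T$,
\begin{equation}\label{eq:zero}
\mathsf N^{\otimes K}\Psi\longrightarrow0\qquad\text{as }T\to\infty .
\end{equation}

\subsection{The contradiction}

For $Q\subseteq\{1,\dots,K\}$, let $\Psi^Q$ be $\Psi$ with only the factors indexed by $Q$ retained. By Lemma \ref{lem:Psi} and $\langle f,f\rangle=1$,
\begin{equation}\label{eq:one}
\mathsf N^{\otimes K}\Psi=1+\sum_{Q\ne\emptyset}(-1)^{|Q|}\,\mathsf S^{\otimes Q}\Psi^Q .
\end{equation}
Fix $Q\ne\emptyset$, let $k=\min Q$, and fix the other variables in the support of $\mathsf S$. As a function of $x=x_k$,
\[
\Psi^Q=x^\Delta\sum_\nu\langle f,\ba(\omega_k+x)t_\nu\rangle,
\]
where $t_\nu\in V$ has weight $\nu$. All gaps between real parts are at least $1/T$, so \eqref{eq:eb} gives $\|e^{-\omega_kL_0}t_\nu\|\le T^C(1+\nu)^C$.

By \eqref{eq:schwarz}, the terms with $\nu\le(1+\varepsilon)T$ contribute at most $T^Ce^{-\varepsilon T}$ on the support of $\mathsf S$. Let $\phi(x)$ be the sum of the remaining terms. The $\nu$th term is bounded by $T^C(1+\nu)^Ce^{-(\nu-T)\re x}$. So $\phi$ is holomorphic for $\re x>0$, and
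\[
|\phi(x)|\le T^Ce^{-\varepsilon T\re x}\qquad\text{for }\re x\ge1/T,\ |x|\le1 .
\]

In the integral defining $\mathsf S(\phi)$, replace the segment $[-\theta',\theta']$ by the other three sides of the rectangle with vertices $\pm\theta'$ and $\pm\theta'-\ii\theta'$. At a point $y-\ii s$ on these sides, $|g|\le e^{\varepsilon Ts/2}(\lambda\theta')^{-m}$, while the values of $\phi$ are at most $T^Ce^{-\varepsilon Ts}$. Hence $|\mathsf S(\phi)|\le T^CC_0^m(\lambda\theta')^{-m}$. Integrating over the other variables gives
\[
|\mathsf S^{\otimes Q}\Psi^Q|\le T^CC_0^{Km}\big(e^{-\varepsilon T}+(\lambda\theta')^{-m}\big).
\]
This tends to $0$, because $\lambda\to\infty$ and $m$ has order $\log^2T$. So \eqref{eq:one} tends to $1$, contradicting \eqref{eq:zero}. This proves Theorem \ref{thm:span}.\qed

\end{document}
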